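\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\covol}{covol}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{comments}[lemma]{Comments}

\title{\sffamily\bfseries Lattices with maximal lengths.\\ Schmutz Schaller's conjecture for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 2$ and let $k$ be large in terms of $n$. We show that, among all lattices of covolume $1$ in $\R^n$, the $k$--th length counted without multiplicity is maximized only by rescaled even lattices of minimal determinant. This proves Schmutz Schaller's conjecture for all large $k$. In the plane, we show that the conjecture has at most finitely many exceptions.
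\end{abstract}

\section{Introduction}
Let $\mathcal L_n$ be the set of lattices of covolume $1$ in $\R^n$, up to isometry. For $L\in\mathcal L_n$, let
$$
\lambda_1(L)<\lambda_2(L)<\cdots
$$
be the distinct values of $|v|^2$ for $v\in L\setminus\{0\}$, and let $N_L(x)$ be the number of these values that are at most $x$. Let $\mathcal M_n\subset\mathcal L_n$ be the finite set obtained by rescaling the even lattices of minimal determinant. For $n=2,\dots,8$, it has a single element $M_n$, which is similar to
$$
A_2,\ A_3,\ D_4,\ D_5,\ E_6,\ E_7,\ E_8
$$
respectively. We study the following conjecture of Schmutz Schaller, which dates from 1995 (see \cite{SS} and \cite[\S 1.1]{MO}).

\begin{conjecture}
\label{conj}
Let $2\leq n\leq 8$ and let $L\in\mathcal L_n$ be different from $M_n$. Then $\lambda_k(L)<\lambda_k(M_n)$ for every $k\geq 1$.
\end{conjecture}

The case $k=1$ is the classical lattice packing problem. For $n=2$, K\"uhnlein \cite{Ku} showed that $\lambda_k(L)\leq\lambda_k(M_2)$ for every non--arithmetic $L$ (this term is defined below). Moree and te Riele \cite{MR} treated the square lattice with the help of extensive computations, by a method that does not appear to extend to all lattices \cite[\S 1.1]{MO}. For $n=3$, Willging \cite{Wi} found that the conjecture fails at $k=6$.

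Conway and Sloane \cite{CS} for $n\geq 3$, and Moree and Osburn \cite{MO} for $n=2$, proved that the lattices of $\mathcal M_n$ minimize the asymptotic growth of $N_L(x)$. This gives the conjectured inequality once $k$ is large \emph{in terms of $L$}. It does not identify the maximizer of $\lambda_k$ for any value of $k$, because the competing lattice may vary with $k$. Our main theorem removes the dependence on $L$.

\begin{theorem}
\label{central}
For every $n\geq 2$ there exist $k_n\geq 1$ and $c_n<1$ such that
$$
\lambda_k(L)\leq c_n\,\lambda_k(M)
$$
for all $k\geq k_n$, all $M\in\mathcal M_n$ and all $L\in\mathcal L_n\setminus\mathcal M_n$. One may take $c_2=0.725$. In particular, Conjecture \ref{conj} holds for all $k\geq k_n$ in each dimension $2\leq n\leq 8$.
\end{theorem}

Willging's example shows that a condition on $k$ is needed for $n=3$. We have not computed $k_n$, and for $n\neq 3$ we do not settle the finitely many remaining values of $k$. In the plane we can say more about them.

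\begin{theorem}
\label{centralplane}
There are only finitely many pairs $(L,k)$ with $L\in\mathcal L_2\setminus\{M_2\}$, $k\geq 1$ and $\lambda_k(L)\geq\lambda_k(M_2)$. In particular, all but finitely many plane lattices satisfy Conjecture \ref{conj} for every $k$.
\end{theorem}

Theorem \ref{central} also determines the maximizer in dimension $24$.

\begin{corollary}
For $k\geq k_{24}$, the Leech lattice is the unique maximizer of $\lambda_k$ on $\mathcal L_{24}$.
\end{corollary}

Indeed, $\mathcal M_{24}$ consists of the even unimodular lattices, classified by Niemeier \cite[Chapter 16]{SPLAG}. The Leech lattice has no root, so it satisfies $\lambda_k\geq 2k+2$. Each of the others has a root system of rank $24$, hence four pairwise orthogonal roots, and so it satisfies $\lambda_k=2k$ by Lagrange's theorem.

We call $L\in\mathcal L_n$ \emph{arithmetic} if, for some $t>0$, the form $Q_L(v)=t|v|^2$ takes on $L$ integer values with greatest common divisor $1$. We then put $D=D(L)=(2t)^n$. This integer is the determinant of the even lattice $\sqrt{2t}\,L$, and for $n=2$ the form $Q_L$ has discriminant $-D$. We put $D(L)=\infty$ if $L$ is not arithmetic. Theorem \ref{central} will follow from two lower bounds for $N_L(x)$ that are uniform in $L$. In them, $\tau$ is the divisor function, and the term containing $D$ is to be omitted when $D=\infty$.

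\begin{theorem}
\label{bound2}
Uniformly for $L\in\mathcal L_2$ and $x\geq 2$, we have
$$
N_L(x)\gg x\,\min\left(1,\ \frac{D^{1/4}}{\tau(D)\,(\log D)\,\sqrt{\log x}}\right).
$$
\end{theorem}

\begin{theorem}
\label{boundn}
Let $n\geq 3$. Uniformly for $L\in\mathcal L_n$ and for $x$ large in terms of $n$, we have
$$
N_L(x)\gg_n x\,\min\left(x^{1/(100n^3)},\ \frac{D^{1/n}}{\tau(D)}\right).
$$
\end{theorem}

Thus a lattice with few lengths at a single large scale is arithmetic, and its invariant $D$ is bounded.

\begin{comments}
\begin{enumerate}
\item For integral binary forms, estimates uniform in $D$ were obtained by Blomer and Granville \cite{BG} and by Bourgain and Fuchs \cite{BF}. In many ranges they are sharper than Theorem \ref{bound2}, and the second moment behind Proposition \ref{initial} is studied in detail in \cite{BG}. What we need is one bound, with the exact power of $\log x$, for all real forms and all $x$.
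\item Weighting the values by their logarithm, as in Lemma \ref{recursion}, is the device of Chebyshev and Wirsing \cite{Wir} for multiplicative functions, also used in \cite{MR}. The value set of one form is not multiplicative in general. We apply the device to the minimum over all forms of a given discriminant, so we need no information on the distribution of primes among the classes.
\end{enumerate}
\end{comments}

\section{From equal lengths to orthogonal vectors}
\subsection{Notation and standard facts}
Implied constants depend at most on $n$. We use the standard results of the geometry of numbers \cite{Ca}. Let $\Lambda$ be a lattice of rank $j\leq n$ with successive minima $s_1\leq\dots\leq s_j$. Then $s_1\cdots s_j\asymp\covol(\Lambda)$, and the number $\Lambda(T)$ of its vectors of length at most $T$ satisfies $\Lambda(T)\asymp\prod_i(1+T/s_i)$. In particular,
\begin{equation}
\label{count1}
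T^j/\covol(\Lambda)\ll\Lambda(T)\ll(1+T/s_1)^j,
\end{equation}
and
\begin{equation}
\label{count2}
\Lambda(T)\ll T^j/\covol(\Lambda)\quad\text{if } T\gg s_j.
\end{equation}

Let $L\in\mathcal L_n$, with dual lattice $L^*$. Let $a\in L$ be non--zero and suppose that $L\cap a^\perp$ has rank $n-1$. Then a unique positive real multiple $a^*$ of $a$ is a primitive vector of $L^*$, and
\begin{equation}
\label{dual}
\covol(L\cap a^\perp)=|a^*|.
\end{equation}
The definition of $D$ gives, for $c>0$, the implication
\begin{equation}
\label{criterion}
c|v|^2\in\Z\text{ for all } v\in L\quad\Longrightarrow\quad D(L)\leq(2c)^n.
\end{equation}

\subsection{The sublattices attached to an arithmetic lattice}
Suppose that $L$ is arithmetic. Then $D^{1/n}\,u\cdot v=Q_L(u+v)-Q_L(u)-Q_L(v)$ is an integer for $u,v\in L$. So $D^{1/n}L$ is a sublattice of $L^*$, of index $D$.

\begin{definition}
For $g\geq 1$, let $L_g:=\{v\in L: D^{1/n}v\in gL^*\}$. For a primitive vector $a\in L$, let $g(a)$ be the positive integer such that
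\begin{equation}
\label{defg}
D^{1/n}a=g(a)\,a^*.
\end{equation}
\end{definition}

\begin{lemma}
\label{Lg}
For every primitive $a\in L$ we have $g(a)\mid D$ and $a\in L_{g(a)}$. For every $g\geq 1$ we have $[L:L_g]\geq g/2$.
\end{lemma}

\begin{proof}
Since $a$ is primitive, $g(a)$ is the order of $a^*$ in the group $L^*/D^{1/n}L$, so it divides $D$. The relation $a\in L_{g(a)}$ follows from \eqref{defg}.

Let $A$ be the matrix of the bilinear form $D^{1/n}\,u\cdot v$ in a basis of $L$. Then $L_g$ is the kernel of $A$ modulo $g$. Since $Q_L$ is primitive, the greatest common divisor of the entries of $A$ is $1$ or $2$. By the Smith normal form, the image of $A$ modulo $g$ contains an element of order at least $g/2$.
\end{proof}

\subsection{The second moment}
For any $L\in\mathcal L_n$, let
$$
P(R):=\#\{(a,b)\in L\times L: |a|\leq 2R,\ |b|\leq 2R,\ a\cdot b=0\}.
$$

\begin{lemma}
\label{cauchy}
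If $R\geq s_1$, then $N_L(R^2)\gg R^{2n}/P(R)$.
\end{lemma}

\begin{proof}
By \eqref{count1}, there are $\gg R^n$ non--zero vectors of length at most $R$. The map $(u,v)\mapsto(u+v,u-v)$ shows that there are at most $P(R)$ pairs with $|u|=|v|\leq R$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{About plane lattices}
In this section $n=2$.

\subsection{Counting frames}
\begin{definition}
A frame of $L$ is an unordered pair of orthogonal lines $\{\R a,\R b\}$, where $a$ and $b$ are primitive vectors of $L$. Its index is $m=[L:\Z a+\Z b]=|a||b|$.
\end{definition}

\begin{lemma}
\label{twoframes}
If $L$ has two distinct frames, with indices $m$ and $m'$, then $L$ is arithmetic and $mm'\geq\sqrt D/2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the reflection in a line of the first frame $\{\R a,\R b\}$. Since $mL\subseteq\Z a+\Z b$, we have $m\rho(L)\subseteq L$. Define $\rho'$ in the same way from the second frame. As the frames are distinct, $\rho\rho'$ is a rotation by an angle $\theta$ with $\sin\theta\neq 0$. For every $v\in L$, the number
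$$
\det(v,\,mm'\rho\rho'v)=mm'\sin\theta\,|v|^2
$$
is an integer. We now apply \eqref{criterion}.
\end{proof}

\begin{lemma}
\label{manyframes}
If $L$ is arithmetic, it has $\ll\tau(D)(1+T/\sqrt D)$ frames of index at most $T$.
\end{lemma}

\begin{proof}
Let $\{\R a,\R b\}$ be such a frame and let $g=g(a)$. By \eqref{dual} and \eqref{defg}, we have $|b|=|a^*|=\sqrt D\,|a|/g$. So $a$ is a vector of $L_g$ with $|a|^2\leq gT/\sqrt D$. Now fix $g\mid D$. If the vectors of $L_g$ satisfying this inequality are collinear, they give at most one frame. Otherwise, there are $\ll T/\sqrt D$ of them by \eqref{count2} and Lemma \ref{Lg}.
\end{proof}

We put $\kappa=\tau(D)/\sqrt D$ if $L$ is arithmetic, and $\kappa=0$ otherwise.

\begin{prop}
\label{initial}
For $x\geq 2$, we have $N_L(x)\gg x/(1+\kappa\log x)$.
\end{prop}

\begin{proof}
Let $R=\sqrt x$. Then $R\geq s_1$, since $s_1^2\leq 2/\sqrt3$. If $s_1\leq 1/R$, the multiples of a shortest vector give $N_L(x)\geq\lfloor x\rfloor$. So we suppose that $s_1>1/R$, which implies $s_2\ll R$.

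By \eqref{count2}, the pairs with $a=0$ or $b=0$ contribute $O(x)$ to $P(R)$. Any other pair spans a frame of index $m\leq 4x$, and each frame arises from $O(x/m)$ pairs. Hence
$$
P(R)\ll x\Bigl(1+\sum_{\text{frames with } m\leq 4x}\frac1m\Bigr).
$$
If $L$ is not arithmetic, the sum has at most one term by Lemma \ref{twoframes}. If $L$ is arithmetic, the same lemma shows that all frames but one at most satisfy $m\geq D^{1/4}/2$. Splitting these into dyadic ranges and using Lemma \ref{manyframes}, we find that the sum is
$$
\ll 1+\tau(D)D^{-1/4}+\kappa\log x\ll 1+\kappa\log x.
$$
Lemma \ref{cauchy} gives the result.
\end{proof}

\subsection{Split primes}
We fix a discriminant $-D<0$, not necessarily fundamental. Let $\chi=\left(\frac{-D}{\cdot}\right)$ be the Kronecker symbol, which is a non--principal character modulo $D$. Let $\mathcal P$ be the set of odd primes $p$ with $\chi(p)=1$.

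\begin{lemma}
\label{mertens}
There is an absolute constant $C\geq 1$ such that, with $H=C\sqrt D\log^2D$, we have
$$
\Bigl|\sum_{p\in\mathcal P,\ p\leq y}\frac{\log p}{p}-\frac12\log y\Bigr|\leq H\quad\text{for all } y\geq 1.
$$
\end{lemma}

\begin{proof}
We follow Mertens' argument and keep track of $D$. With $\Lambda$ now denoting the von Mangoldt function, we have
$$
\sum_{m\leq y}\frac{\chi(m)\log m}{m}=\sum_{d\leq y}\frac{\chi(d)\Lambda(d)}{d}\sum_{e\leq y/d}\frac{\chi(e)}{e}.
$$
The partial sums of $\chi$ are at most $D$ in absolute value. Estimating trivially up to $D$ and by partial summation beyond, we see that the left--hand side is $O(\log^2D)$, and that the inner sum is $L(1,\chi)+O(\min(\log D,Dd/y))$. This error term contributes $O(1)$ for $d\leq y/D$ and $O(\log^2D)$ for $y/D<d\leq y$. Dirichlet's class number formula gives $L(1,\chi)\gg D^{-1/2}$, so
$$
\sum_{d\leq y}\frac{\chi(d)\Lambda(d)}{d}\ll\sqrt D\log^2D.
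$$
We average this with $\sum_{d\leq y}\Lambda(d)/d=\log y+O(1)$. The higher prime powers and the primes dividing $2D$ contribute $O(\log D)$.
\end{proof}

Define
$$
\phi(u):=e^{-u}\min\{N_L(e^u): L\in\mathcal L_2,\ D(L)=D\}.
$$

\begin{lemma}
\label{recursion}
For $u\geq 1$, we have
$$
(u+\log D)\,\phi(u)\geq\sum_{p\in\mathcal P}\frac{\log p}{p}\,\phi(u-\log p).
$$
\end{lemma}

\begin{proof}
Let $D(L)=D$ and let $p\in\mathcal P$. The form $Q_L$ has a non--trivial zero modulo $p$. So, in a suitable basis, $Q_L(X,Y)=paX^2+bXY+cY^2$ with $a,b,c\in\Z$. Then
$$
Q_L(X,pY)=p\,Q'(X,Y),\quad\text{where}\quad Q'(X,Y)=aX^2+bXY+pcY^2.
$$
The form $Q'$ is positive definite with discriminant $-D$. It is primitive because $Q_L$ is primitive and $p\nmid b$. Hence $Q'=Q_{L'}$ for some $L'$ with $D(L')=D$.

Let $\mathcal V$ be the set of positive values of $Q_L$ up to $e^u\sqrt D/2$, so that $\#\mathcal V=N_L(e^u)$. By the above, $\mathcal V$ contains at least $N_{L'}(e^u/p)\geq(e^u/p)\,\phi(u-\log p)$ multiples of $p$. Therefore
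$$
(u+\log D)N_L(e^u)\geq\sum_{m\in\mathcal V}\log m\geq\sum_{m\in\mathcal V}\ \sum_{p\in\mathcal P,\ p\mid m}\log p\geq e^u\sum_{p\in\mathcal P}\frac{\log p}{p}\,\phi(u-\log p).
$$
It remains to take the minimum over $L$.
\end{proof}

\subsection{Proof of Theorem \ref{bound2}}
For non--arithmetic $L$, the theorem is Proposition \ref{initial}. So we fix $D<\infty$ and put $U=12H$.

\subsubsection{If $\log x\leq U$}
In this range we have
$$
\frac1{\kappa\log x}\geq\frac{1}{\kappa\sqrt{U\log x}}\gg\frac{D^{1/4}}{\tau(D)\,(\log D)\,\sqrt{\log x}},
$$
and Proposition \ref{initial} is again sufficient.

\subsubsection{If $\log x>U$}
By Proposition \ref{initial}, there is a number
\begin{equation}
\label{phi0}
\phi_0\gg\frac1{1+\kappa U}\gg\frac1{\tau(D)\log^2D}
\end{equation}
such that $\phi(u)\geq\phi_0$ for $1\leq u\leq U$. Consider the non--increasing function
$$
\psi(u):=\begin{cases}1&\text{if } 1\leq u\leq U,\\ \frac14\sqrt{U/u}&\text{if } u>U.\end{cases}
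$$
We prove by induction on $\lfloor u\rfloor$ that
\begin{equation}
\label{barrier}
\phi(u)\geq\phi_0\,\psi(u)\quad\text{for all } u\geq 1.
\end{equation}
We may assume that $u>U$. Since $\log p>1$ for $p\in\mathcal P$ and $\log D\leq H$, Lemma \ref{recursion} and the induction hypothesis give
\begin{equation}
\label{step}
(u+H)\,\frac{\phi(u)}{\phi_0}\geq\sum_{p\in\mathcal P,\ \log p\leq u-1}\frac{\log p}{p}\,\psi(u-\log p).
\end{equation}
For $0<z<1$, the set $I_z=\{v\in[0,u-1]:\psi(u-v)>z\}$ is an interval. By Lemma \ref{mertens}, the sum of $(\log p)/p$ over the $p\in\mathcal P$ with $\log p\in I_z$ is at least $|I_z|/2-2H$. Integrating over $z$, we see that the right--hand side of \eqref{step} is at least
$$
\frac12\int_1^u\psi(v)\,dv-2H=\frac14\sqrt{Uu}+\frac U4-\frac12-2H\geq\frac14\sqrt{Uu}+\frac H4\geq(u+H)\,\psi(u).
$$
Here we used $U=12H$, $H\geq 1$ and $\psi(u)\leq 1/4$. This proves \eqref{barrier}.

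Taking $u=\log x$ and using \eqref{phi0}, we obtain
$$
\frac{N_L(x)}{x}\geq\frac{\phi_0\sqrt U}{4\sqrt{\log x}}\gg\frac{D^{1/4}}{\tau(D)\,(\log D)\,\sqrt{\log x}},
$$
which proves Theorem \ref{bound2}.

Since $\tau(D)\log D\ll D^{1/4}$, we have in particular
\begin{equation}
\label{allplane}
N_L(x)\gg x/\sqrt{\log x}\quad\text{for all } L\in\mathcal L_2\text{ and } x\geq 2.
\end{equation}

\section{Proof of Theorem \ref{boundn}}
Let $n\geq 3$, let $L\in\mathcal L_n$ have successive minima $s_i$, and let $x$ be large. We put
$$
R=\sqrt x,\qquad Y=R^{1/(2n)},\qquad W=R^{1/(16n^2)}.
$$

\subsection{We may assume that $L$ has no very short vector}
Suppose that $s_1\leq W^{-1/n}$. From $s_1s_2^{n-1}\ll 1$ and $n\geq 3$ we get $s_2\ll s_1^{-1/2}$. So $L$ has a sublattice of rank $2$ with covolume at most $s_1s_2\ll W^{-1/(2n)}=x^{-1/(64n^3)}$. Rescaling this sublattice and applying \eqref{allplane}, we find
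$$
N_L(x)\gg x^{1+1/(64n^3)}/\sqrt{\log x},
$$
which is sufficient.

From now on we suppose that $s_1>W^{-1/n}$. Then $s_n\ll W$. Every non--zero vector of $L^*$ has length at least $1/s_n$, so
\begin{equation}
\label{noshort}
|v|\gg 1/W\quad\text{for every non--zero } v\in L\cup L^*.
\end{equation}
By Lemma \ref{cauchy} and the equality $W^{4n}/Y=x^{-1/(8n)}$, it suffices to prove
\begin{equation}
\label{goal}
P(R)\ll R^{2n-2}\left(\frac{W^{4n}}{Y}+\frac{\tau(D)}{D^{1/n}}\right),
\end{equation}
where the last term is omitted if $D=\infty$.

The pairs with $a=0$ contribute $\ll(RW)^n\leq R^{2n-3}W^n$, which is acceptable. For $a\in L$ with $0<|a|\leq 2R$, let
$$
B(a):=\{b\in L\cap a^\perp:|b|\leq 2R\}.
$$
We distinguish two cases according to the dimension of the span of $B(a)$.

\subsection{If $B(a)$ does not span $a^\perp$}
The set $B(a)$ then generates a lattice of rank at most $n-2$. We use \eqref{count1} and \eqref{noshort} throughout.

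Suppose first that $a$ is orthogonal to no non--zero vector of $L$ of length at most $Y$. Then $\#B(a)\ll(R/Y)^{n-2}$, and such $a$ contribute
$$
\ll(RW)^n(R/Y)^{n-2}\leq R^{2n-2}W^n/Y
$$
to $P(R)$.

The other $a$ lie on $\ll(YW)^n$ hyperplanes. Each hyperplane contains $\ll(RW)^{n-1}$ of them, and $\#B(a)\ll(RW)^{n-2}$. Their contribution is
$$
\ll Y^nR^{2n-3}W^{3n}\leq R^{2n-2}W^{3n}/Y.
$$
Both contributions are acceptable for \eqref{goal}.

\subsection{If $B(a)$ spans $a^\perp$}
Let $\mathcal A$ be the set of these $a$. For $a\in\mathcal A$ the vector $a^*$ is defined. By \eqref{dual}, Hadamard's inequality and \eqref{count2}, we have
\begin{equation}
\label{astar}
|a^*|\leq(2R)^{n-1}\quad\text{and}\quad\#B(a)\ll R^{n-1}/|a^*|.
\end{equation}
For $\mathcal B\subseteq\mathcal A$, put $S(\mathcal B):=\sum_{a\in\mathcal B}1/|a^*|$. It remains to prove
\begin{equation}
\label{goal2}
S(\mathcal A)\ll R^{n-1}\left(\frac{W^{4n}}{Y}+\frac{\tau(D)}{D^{1/n}}\right).
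\end{equation}
We will cover $\mathcal A$ by hyperplanes through the origin and by the lattices $L_g$.

\begin{lemma}
\label{hyperplane}
If $\mathcal B\subseteq\mathcal A$ lies in a hyperplane through the origin, then $S(\mathcal B)\ll R^{n-1}W^{3n}/Y$.
\end{lemma}

\begin{proof}
The $a$ with $|a^*|>Y$ contribute $\ll(RW)^{n-1}/Y$. By \eqref{noshort}, there are $\ll(YW)^n$ vectors $a^*$ with $|a^*|\leq Y$. Each comes from $\ll RW$ vectors $a$ and satisfies $1/|a^*|\ll W$. These contribute $\ll R^{3/2}W^{n+2}$, and $R^{3/2}\leq R^{n-1}/Y$ because $n\geq 3$.
\end{proof}

\begin{lemma}
\label{dichotomy}
Either $\mathcal A$ is covered by $n$ hyperplanes through the origin, or $L$ is arithmetic with $D\leq R^{O(1)}$.
\end{lemma}

\begin{proof}
Join two elements of $\mathcal A$ when they are not orthogonal. Distinct connected components of this graph are orthogonal to each other, so there are at most $n$ of them. If none spans $\R^n$, we are in the first case.

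Suppose that some component spans $\R^n$. It contains a basis $a_1,\dots,a_n$ of $\R^n$ in which each $a_j$ with $j>1$ is joined to an earlier $a_i$. Indeed, if $a_1,\dots,a_{j-1}$ span a proper subspace $V$, then by connectedness some vector of the component lies outside $V$ and is not orthogonal to $V$.

Write $a_i^*=\gamma_ia_i$ with $\gamma_i>0$. The numbers
$$
m_{ij}:=a_i^*\cdot a_j=\gamma_i\,a_i\cdot a_j
$$
are integers, and $|m_{ij}|\leq(2R)^n$ by \eqref{astar}. If $a_i$ and $a_j$ are joined, then $\gamma_i/\gamma_j=m_{ij}/m_{ji}$. So every $\gamma_1/\gamma_i$ is rational with denominator at most $R^{O(1)}$. Hence there is a positive integer $q\leq R^{O(1)}$ such that $q\gamma_1\,a_i\cdot a_j\in\Z$ for all $i$ and $j$.

The $a_i$ generate a sublattice of $L$ of index $I\leq(2R)^n$. It follows that $q\gamma_1I^2|v|^2\in\Z$ for every $v\in L$. Finally $\gamma_1\ll R^{n-1}W$ by \eqref{noshort} and \eqref{astar}, and we conclude by \eqref{criterion}.
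\end{proof}

In the first case of Lemma \ref{dichotomy}, the bound \eqref{goal2} follows from Lemma \ref{hyperplane}. So we suppose that $D\leq R^{O(1)}$.

Each $a\in\mathcal A$ is a positive multiple of a primitive vector $a_0\in L$. For $g\mid D$ and for $T=2^i$ with $i\in\Z$ and $s_1\leq T\leq 4R$, let
$$
\mathcal B(g,T):=\{a\in\mathcal A: g(a_0)=g,\ T/2<|a_0|\leq T\}.
$$
These sets cover $\mathcal A$ by Lemma \ref{Lg}. By the divisor bound, their number is $\ll\tau(D)\log R\ll W$. So those that do not span $\R^n$ contribute $\ll R^{n-1}W^{3n+1}/Y$ in total, by Lemma \ref{hyperplane}.

If $\mathcal B(g,T)$ spans $\R^n$, then $L_g$ contains $n$ independent vectors of length at most $T$. By \eqref{count2} and Lemma \ref{Lg}, there are $\ll T^n/g$ choices for $a_0$. Each has $\ll R/T$ multiples in $\mathcal A$, and $|a^*|=|a_0^*|\gg D^{1/n}T/g$ by \eqref{defg}. Hence
$$
S(\mathcal B(g,T))\ll\frac{T^n}{g}\cdot\frac RT\cdot\frac{g}{D^{1/n}T}=\frac{R\,T^{n-2}}{D^{1/n}}.
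$$
As $n\geq 3$, the sum of this bound over $T$ and $g$ is $\ll R^{n-1}\tau(D)D^{-1/n}$. This proves \eqref{goal2}, and with it Theorem \ref{boundn}.

\section{Proofs of Theorems \ref{central} and \ref{centralplane}}
\subsection{Two results from the literature}
Put $f_2(x)=x/\sqrt{\log x}$, and $f_n(x)=x$ for $n\geq 3$.

\begin{theorem}[Conway--Sloane \cite{CS} for $n\geq 3$, Moree--Osburn \cite{MO} for $n=2$]
\label{erdos}
For every arithmetic $L\in\mathcal L_n$, the Erd\H{o}s number
$$
e(L):=\lim_{x\to\infty}N_L(x)/f_n(x)
$$
exists and is positive. It attains its minimum $e_n$ exactly on $\mathcal M_n$. For $n=2$, its two smallest values are $e_2=0.5533\ldots$ and $e(\Z^2)=0.7642\ldots$
\end{theorem}

For $n=2$, the existence of the limit is due to Bernays (see \cite[\S 2]{MO}), and the numerical values are in \cite[\S 5]{MO}.

\begin{theorem}[K\"uhnlein \cite{Ku}, see also {\cite[\S 1.1]{MO}}]
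\label{kuhnlein}
If $L\in\mathcal L_2$ is not arithmetic, then $\lambda_k(L)\leq\lambda_k(M_2)$ for every $k\geq 1$.
\end{theorem}

\subsection{There is no exception with $k$ large}
We prove Theorem \ref{central}. By Theorems \ref{bound2} and \ref{boundn} and the divisor bound, there are $D_0$ and $x_0$, depending only on $n$, such that
$$
N_L(x)\geq 2e_nf_n(x)\quad\text{whenever } D_0<D(L)\leq\infty\text{ and } x\geq x_0.
$$
By reduction theory, only finitely many $L\in\mathcal L_n$ satisfy $D(L)\leq D_0$. Applying Theorem \ref{erdos} to each of them, we obtain $e'>e_n$ and $x_1$ such that
\begin{equation}
\label{gap}
N_L(x)\geq e'f_n(x)\quad\text{for all } L\in\mathcal L_n\setminus\mathcal M_n\text{ and all } x\geq x_1.
\end{equation}
Choose $c_n$ with $e_n/e'<c_n<1$. For $n=2$ we may take $e'=0.764$, and then $c_2=0.725$.

Let $M\in\mathcal M_n$ and $y=\lambda_k(M)$. As $k\to\infty$, we have
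$$
k=N_M(y)=(e_n+o(1))f_n(y)\quad\text{and}\quad f_n(c_ny)=(c_n+o(1))f_n(y).
$$
Since $\mathcal M_n$ is finite, there exists $k_n$ such that $c_ny\geq x_1$ and $e'f_n(c_ny)\geq k$ for all $k\geq k_n$ and all $M$. By \eqref{gap}, every $L\notin\mathcal M_n$ then satisfies $N_L(c_ny)\geq k$, that is, $\lambda_k(L)\leq c_n\lambda_k(M)$. This proves Theorem \ref{central}.

\subsection{In the plane, each $k$ has finitely many exceptions}
We adapt the classical argument of Korkine, Zolotareff and Voronoi that an extreme form is perfect.

\begin{definition}
Let $L\in\mathcal L_n$ and $k\geq 1$. Let $\mathcal W_k(L)$ be the vector space of real quadratic forms $q$ such that $q(u)=q(v)$ for all $u,v\in L$ with $|u|^2=|v|^2\leq\lambda_k(L)$. We say that $L$ is $k$--perfect if $\mathcal W_k(L)$ has dimension $1$.
\end{definition}

\begin{lemma}
\label{deform}
If $L$ is not $k$--perfect, there is a non--arithmetic $L'\in\mathcal L_n$ with $\lambda_k(L')>\lambda_k(L)$.
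\end{lemma}

\begin{proof}
Let $q_0(v)=|v|^2$ and choose $v_0\in L$ with $q_0(v_0)=\lambda_k(L)$. The space $\mathcal W_k(L)$ contains $q_0$, so it has dimension at least $2$. It therefore contains a form $h\neq 0$ with $h(v_0)=0$. Put $q_\varepsilon=q_0+\varepsilon h$.

For small $|\varepsilon|$, this form is positive definite and $q_\varepsilon/q_0$ is uniformly close to $1$. On the non--zero $v\in L$ with $q_0(v)\leq\lambda_k(L)$, it takes exactly $k$ values, the largest being $\lambda_k(L)$. On the other non--zero $v\in L$ it takes larger values. So its $k$--th value is $\lambda_k(L)$.

The function $\varepsilon\mapsto\log\det q_\varepsilon$ is strictly concave and vanishes at $0$. Replacing $h$ by $-h$ if necessary, we have $\det q_\varepsilon<1$ for all small $\varepsilon>0$. The form $(\det q_\varepsilon)^{-1/n}q_\varepsilon$ on $L$ then defines $L'\in\mathcal L_n$ with $\lambda_k(L')>\lambda_k(L)$. No two of the forms $q_\varepsilon$ are proportional, so $L'$ is arithmetic for only countably many $\varepsilon$.
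\end{proof}

\begin{lemma}
\label{finite}
For $k\geq 1$ and $y>0$, there are only finitely many $k$--perfect $L\in\mathcal L_n$ with $\lambda_k(L)\geq y$.
\end{lemma}

\begin{proof}
The multiples of a shortest vector show that $y\leq\lambda_k(L)\leq k^2\lambda_1(L)\ll k^2$. So $\lambda_1(L)\geq y/k^2$. By Mahler's criterion, $L$ has a basis whose Gram matrix lies in a compact set of positive definite matrices depending only on $n$, $k$ and $y$. In this basis, the vectors with $|v|^2\leq\lambda_k(L)$ have bounded coordinates. So there are finitely many possibilities for the linear equations defining $\mathcal W_k(L)$. When $L$ is $k$--perfect, these equations and the condition $\covol(L)=1$ determine the Gram matrix.
\end{proof}

Now let $L\in\mathcal L_2\setminus\{M_2\}$ and $k\geq 1$ satisfy $\lambda_k(L)\geq\lambda_k(M_2)$. Theorem \ref{central} gives $k<k_2$. By Lemma \ref{deform} and Theorem \ref{kuhnlein}, the lattice $L$ is $k$--perfect. For each $k<k_2$, Lemma \ref{finite} leaves only finitely many such $L$. This proves Theorem \ref{centralplane}.

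\end{document}
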